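# Subcoloring AT-Free Graphs with Two Colors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-subcoloring partitions the vertices of a graph into $k$ sets, each inducing a disjoint union of cliques. In 2002, Broersma, Fomin, Nešetřil, and Woeginger asked for the complexity of finding one in a co-comparability graph. The problem was recently shown to be NP-complete for every $k\ge3$, and the case $k=2$ was left open. We give a polynomial-time algorithm for this case. It works for every graph with a dominating pair, that is, two vertices such that all paths between them are dominating. It therefore covers all AT-free graphs. In contrast, the problem is NP-complete if we only know that one shortest path is dominating. Our starting point is the representation of a clique by extreme vertices of a neighborhood order, which Otachi, Suzuki, and Tamura developed for graphs of mim-width 1. We show that with two colors such representatives exist without any bound on the width.

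## 1 Introduction

Partitioning a graph into a few simple induced subgraphs is a basic task in algorithmic graph theory. Albertson et al. [1] introduced *subcolorings*, in which every color class induces a *cluster graph*, that is, a disjoint union of cliques. The problem $k$-Subcoloring asks whether a given graph has a subcoloring with $k$ colors. It is NP-complete already for $k=2$, even for triangle-free planar graphs [4, 5] and for comparability graphs [2].

The problem becomes easier on some graphs with a linear structure. Broersma et al. [2] solved it in polynomial time, for every fixed $k$, on interval graphs and permutation graphs. Both classes have mim-width at most 1. For graphs given with a decomposition of that width, Otachi, Suzuki, and Tamura [16] developed a general method. Along every cut of the decomposition, the vertices on one side can be ordered by inclusion of their neighborhoods on the other side. An induced cluster subgraph is then represented by three extreme vertices in this order. Their framework covers partitions into a fixed number of cluster graphs.

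Co-comparability graphs contain both interval graphs and permutation graphs, but their mim-width is unbounded [8, 14], so this framework does not apply. Broersma et al. [2] proved that 3-Subcoloring is NP-complete for the larger class of AT-free graphs, and asked what happens for co-comparability graphs. Marin and Watrigant [12] proved NP-completeness there for every $k\ge3$ and listed $k=2$ as an open problem. We consider three questions:

- Is 2-Subcoloring solvable in polynomial time for co-comparability graphs?
- If so, does this extend to AT-free graphs?
- How much linear structure does such an algorithm need?

### 1.1 Our contributions

We answer the first two questions affirmatively. Our main result (Theorem 5) solves 2-Subcoloring in polynomial time for every graph with a dominating pair. Every connected AT-free graph has such a pair. Together with [12], this determines the complexity of $k$-Subcoloring on co-comparability graphs and on AT-free graphs for every fixed $k$. The algorithm also handles precolored vertices.

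For the third question, we show that 2-Subcoloring is NP-complete for graphs with a dominating shortest path (Theorem 4). Hence the requirement that *all* paths between the two vertices dominate cannot be replaced by the same requirement for one shortest path.

The algorithm has two ingredients. The first adapts the representatives of [16]. In any 2-subcolored graph, each monochromatic clique component, or its union with one neighboring component, is determined by a constant number of vertices. The second deals with cuts that carry exponentially many color patterns, which is where unbounded mim-width causes trouble. We show that if five independent bits pass through a long part of the graph, then three of them determine how that part is divided into cells, that is, into such components and unions.

### 1.2 Previous work on subcoloring

Stacho showed that on chordal graphs the problem is polynomial-time solvable for two colors [17] and NP-complete for three [18]. Kanj et al. [9] proved that 2-Subcoloring is fixed-parameter tractable in the total number of cliques in the solution, which covers graphs of bounded independence number. On the negative side, it is NP-complete for planar comparability graphs [15] and for unit disk graphs in a strip of bounded height [12].

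Besides [16], we build on several known ideas. Once the possible cliques are fixed, only binary constraints on the colors remain; this is also how unipolar graphs are recognized in [13]. The degree threshold in Lemma 10 is a bipartite relative of the degree characterization of split graphs [7]. Dynamic programming over breadth-first levels is a standard tool for AT-free graphs; see, for example, [10].

## 2 Preliminaries

Graphs are finite, simple, and undirected. Throughout, $G=(V,E)$ and $n=|V|$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$ in $G$. For $D\subseteq V$, let $N(D)$ be the set of vertices outside $D$ with a neighbor in $D$, and let $N[D]=D\cup N(D)$. Adjacency refers to $G$ unless another graph is named. Two disjoint sets are *anticomplete* if no edge joins them.

### 2.1 Graph classes

A *co-comparability graph* is the incomparability graph of a partial order. An *asteroidal triple* consists of three pairwise nonadjacent vertices, any two of which are joined by a path avoiding the closed neighborhood of the third. A graph without such a triple is *AT-free*. Co-comparability graphs are AT-free [6].

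A *dominating pair* of a connected graph is a pair $(s,t)$ of vertices such that every $s$–$t$ path meets $N[w]$ for every $w\in V$. One can find such a pair, if it exists, in polynomial time by testing $G-N[w]$ for all $s,t,w$.

**Proposition 1** ([3]). *Every connected AT-free graph has a dominating pair.*

A *unipolar partition* of a graph divides its vertices into a possibly empty clique, the *center*, and a set inducing a cluster graph. The components of this cluster graph are the *side cliques*.

**Proposition 2** ([13]). *In polynomial time, one can find a unipolar partition of a given graph or decide that none exists.*

### 2.2 Subcolorings and conflict graphs

A map $x:V\to\{0,1\}$ is a 2-subcoloring if and only if no induced three-vertex path is monochromatic. A *cluster* of $x$ is the vertex set of a component of a color class. Two distinct clusters *touch* if an edge joins them, in which case their colors differ.

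A *cell* of $x$ is a cluster or the union of two touching clusters. Every cell induces a connected graph of diameter at most 3. A *cell partition* of $x$ is a partition of $V$ into cells of $x$.

For any partition $\mathcal L$ of $V$, the *conflict graph* $H(\mathcal L)$ has vertex set $V$. Its edges are the nonadjacent pairs within a part and the adjacent pairs in different parts.

**Proposition 3.** *For every partition $\mathcal L$, each proper 2-coloring of $H(\mathcal L)$ is a 2-subcoloring of $G$. Conversely, if $\mathcal L$ is a cell partition of a 2-subcoloring $x$, then $x$ properly colors $H(\mathcal L)$.*

*Proof.* Under a proper coloring of $H(\mathcal L)$, two vertices of the same color are adjacent in $G$ exactly when they lie in the same part. Thus each color class induces a cluster graph. Conversely, two vertices of the same color under $x$ are adjacent exactly when they lie in the same cluster, which holds exactly when they lie in the same cell. ∎

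## 3 NP-hardness

We begin with the negative result. Its construction also shows how a graph can transport many independent bits over a long distance.

**Theorem 4.** *2-Subcoloring is NP-complete for graphs with a dominating shortest path, even if such a path is given.*

*Proof.* Membership in NP is clear. We reduce from 2-colorability of 3-uniform hypergraphs, which is NP-complete [11]. Let the hypergraph have vertices $1,\dots,m$, where $m\ge3$, and $r\ge1$ triples. List their elements triple by triple as $j_1,\dots,j_{3r}$, ordering each triple so that consecutive entries of the list differ. Choose $j_{3r+1}\ne j_{3r}$.

We construct $G$ as follows.

- For $1\le i\le 3r$, take a set $X_i=\{u_{i,j},v_{i,j}:1\le j\le m\}$ in which all pairs are adjacent except the pairs $u_{i,j}v_{i,j}$.
- For $i<3r$ and every $j$, add the edge $v_{i,j}u_{i+1,j}$.
- For every $i$, add a vertex $g_i$ adjacent to $u_{i,j_i}$.
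- For $1\le q\le r$, add the edges $g_{3q-2}g_{3q-1}$ and $g_{3q-1}g_{3q}$.

The path
$$u_{1,j_1},\ v_{1,j_2},\ u_{2,j_2},\ v_{2,j_3},\ \dots,\ u_{3r,j_{3r}},\ v_{3r,j_{3r+1}}$$
is dominating. Give $u_{i,j}$ height $2i$, give $v_{i,j}$ height $2i+1$, and give $g_{3q-2},g_{3q-1},g_{3q}$ heights $6q-3,6q-2,6q-1$. Every edge changes the height by at most one, and every step of the path increases it by one. Hence the path is shortest.

Let $x$ be a 2-subcoloring. If $u_{i,j}$ and $v_{i,j}$ had the same color, all other vertices of $X_i$ would have the opposite color. As $m\ge3$, those vertices contain an induced three-vertex path. Therefore $x(u_{i,j})\ne x(v_{i,j})$, and each color forms a clique of size $m$ in $X_i$.

It follows that a vertex outside $X_i$ with exactly one neighbor in $X_i$ differs in color from that neighbor. Thus $c(j)=x(u_{i,j})$ does not depend on $i$, and $x(g_i)=1-c(j_i)$. Since no path $g_{3q-2}g_{3q-1}g_{3q}$ is monochromatic, $c$ is a 2-coloring of the hypergraph.

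Conversely, given such a coloring $c$, set $x(u_{i,j})=c(j)$, $x(v_{i,j})=1-c(j)$, and $x(g_i)=1-c(j_i)$. Every monochromatic component is then a clique within some $X_i$, or consists of at most two of the vertices $g_i$. ∎

## 4 Polynomial-time algorithm for graphs with a dominating pair

### 4.1 2-Subcoloring

**Theorem 5.** *Given a graph with a dominating pair, one can find a 2-subcoloring, or decide that none exists, in polynomial time.*

Components can be colored separately, so Proposition 1 gives the following.

**Corollary 6.** *2-Subcoloring is solvable in polynomial time for AT-free graphs, and in particular for co-comparability graphs.*

We first outline the approach. By Proposition 3, it suffices to find a partition whose conflict graph is bipartite. We assemble the partition from consecutive segments. Each component of the conflict graph that runs through a whole segment carries one bit from the earlier part to the later part. If every segment has only a few such components, then it suffices to check consecutive segments against each other. The main work is to show that polynomially many segments of this kind are enough.

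A *segment* is a pair $\sigma=(B,\mathcal M)$, where $B\subseteq V$ and $\mathcal M$ is a family of pairwise disjoint nonempty subsets of $V\setminus B$. Put
$$\operatorname{bot}(\sigma)=B,\qquad \operatorname{top}(\sigma)=B\cup\bigcup\mathcal M .$$
The graph $H(\sigma)$ has vertex set $V$. Its edges are the nonadjacent pairs within a member of $\mathcal M$, and the edges of $G$ joining some $M\in\mathcal M$ to a vertex outside $B\cup M$.

A component of $H(\sigma)$ is *crossing* if it meets both $N(\operatorname{bot}(\sigma))$ and $N(\operatorname{top}(\sigma))$. The segment is *thin* if it has at most four crossing components.

A sequence $\sigma_1,\dots,\sigma_m$ is *complete* if $\operatorname{bot}(\sigma_1)=\emptyset$, $\operatorname{top}(\sigma_m)=V$, and $\operatorname{top}(\sigma_i)=\operatorname{bot}(\sigma_{i+1})$ for $i<m$. Its families then together form a partition $\mathcal L$ of $V$, and $H(\mathcal L)=\bigcup_i H(\sigma_i)$.

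**Lemma 7.** *Given a graph with a dominating pair, one can compute in polynomial time a family $\mathcal S$ of segments with the following property. For every 2-subcoloring $x$, some complete sequence of thin segments from $\mathcal S$ forms a cell partition of $x$.*

We prove Lemma 7 in Section 4.3, after constructing representatives in Section 4.2.

A *piece* is a pair $(\sigma,\pi)$, where $\sigma\in\mathcal S$ and $\pi$ colors at most four vertices outside $\operatorname{bot}(\sigma)$, such that

1. every crossing component of $H(\sigma)$ contains a vertex colored by $\pi$; and
2. $\pi$ extends to a proper 2-coloring of $H(\sigma)$.

A piece $(\sigma',\pi')$ *follows* $(\sigma,\pi)$ if $\operatorname{top}(\sigma)=\operatorname{bot}(\sigma')$ and some proper 2-coloring of $H(\sigma)\cup H(\sigma')$ extends both $\pi$ and $\pi'$.

**Lemma 8.** *Let $(\sigma_1,\pi_1),\dots,(\sigma_m,\pi_m)$ be pieces whose segments form a complete sequence. If each piece after the first follows its predecessor, then $\bigcup_iH(\sigma_i)$ is bipartite.*

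*Proof.* Write $H_i=H(\sigma_i)$. We show by induction that $H_1\cup\dots\cup H_i$ has a proper 2-coloring $y$ extending $\pi_i$. For $i=1$, this is part of the definition of a piece.

For the induction step, let $y'$ be a proper 2-coloring of $H_i\cup H_{i+1}$ extending $\pi_i$ and $\pi_{i+1}$. Put $B=\operatorname{bot}(\sigma_i)$ and $D=\operatorname{top}(\sigma_i)$. Let $U$ consist of $B$ and all components of $H_i$ that meet $N(B)$. Define $y''$ to be $y$ on $U$ and $y'$ elsewhere.

Every edge of $H_1\cup\dots\cup H_{i-1}$ has both ends in $N[B]\subseteq U$. The vertices of $B$ are isolated in $H_i$, so $U$ is a union of components of $H_i$. Hence $y''$ is proper on $H_1\cup\dots\cup H_i$.

We claim that $y''=y'$ outside $D$. Let $v\in U\setminus D$, and let $W$ be its component in $H_i$. Then $W$ meets $N(B)$. Either $v\in N(B)$, or $v$ is incident with an edge of $H_i$, which must be an edge of $G$ from $v$ to $D$. In both cases $v\in N(D)$. Thus $W$ is crossing and contains a vertex colored by $\pi_i$. The colorings $y$ and $y'$ agree at that vertex and are proper on $W$, so they agree on $W$. This proves the claim.

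All edges of $H_{i+1}$, and all vertices colored by $\pi_{i+1}$, lie outside $D$. Therefore $y''$ is proper on $H_{i+1}$ and extends $\pi_{i+1}$. ∎

*Proof of Theorem 5.* Compute $\mathcal S$, all pieces, and the relation "follows". There are $O(n^4|\mathcal S|)$ pieces, and each test is a bipartiteness test with at most eight prescribed colors. Search for a directed path from a piece with bottom $\emptyset$ to a piece with top $V$.

If such a path exists, its segments give a partition $\mathcal L$ for which $H(\mathcal L)$ is bipartite, by Lemma 8. We output a proper 2-coloring of $H(\mathcal L)$. It is a 2-subcoloring by Proposition 3.

Conversely, let $x$ be a 2-subcoloring, and take the sequence from Lemma 7. In every segment $\sigma$, choose one vertex of $N(\operatorname{top}(\sigma))$ from each crossing component and color it according to $x$. By Proposition 3, $x$ properly colors all the graphs $H(\sigma)$. It therefore shows that these pairs are pieces and that each follows the previous one. ∎

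### 4.2 Representatives of cells

This subsection applies to arbitrary graphs. We prove the following lemma.

**Lemma 9.** *Given a graph, one can compute in polynomial time a family $\mathcal F$ of vertex sets with the following property. Every 2-subcoloring has a cell partition $\mathcal L\subseteq\mathcal F$ such that $G[F\setminus N[w]]$ is connected or empty for all $F\in\mathcal L$ and $w\in V$.*

When the edges between two sets $A$ and $C$ form a chain graph, sorting $A$ by the number of neighbors in $C$ gives a chain order in the sense of [16]. The lowest vertex of a clique in that order is called its *tail* there. The next lemma shows that the tail remains useful when the cut is not a chain graph.

**Lemma 10.** *Let $K$ be a clique, and let $A,C$ be disjoint vertex sets such that $K\cap A\neq\emptyset$ and $A\setminus K$ is anticomplete to $C\setminus K$. Let $\tau\in K\cap A$ have the fewest neighbors in $C$. Then*
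$$K\cap C=N(\tau)\cap C\qquad\text{or}\qquad K\cap A=\{a\in A:|N(a)\cap C|\ge|N(\tau)\cap C|\}.$$

*Proof.* For every $a\in A\setminus K$,
$$N(a)\cap C\subseteq K\cap C\subseteq N(\tau)\cap C.$$
If the second inclusion is an equality, the first alternative holds. Otherwise every vertex of $A\setminus K$ has fewer neighbors in $C$ than $\tau$. The second alternative then follows from the choice of $\tau$. ∎

For adjacent vertices $v,b$, put $A_{vb}=N[v]\cap N[b]$ and $C_{vb}=N[v]\setminus N[b]$. For $\tau\in A_{vb}$, put
$$T(v,b,\tau)=\{a\in A_{vb}:|N(a)\cap C_{vb}|\ge|N(\tau)\cap C_{vb}|\}.$$

If $G$ has a 2-subcoloring, then every $G[N[v]]$ has a unipolar partition, with the cluster of $v$ as its center. Use Proposition 2 to compute some unipolar partition of each $G[N[v]]$, and call its center $Q_v$. If one of these computations fails, Lemma 9 holds vacuously. Otherwise define three families, letting all parameters range over their possible values.

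- $\mathcal R$ consists of $V$ and the sets $T(v,b,\tau)$ and $A_{vb}\setminus T(v,b,\tau)$.
- $\mathcal P$ consists of the sets $A_{vb}\cup(C_{vb}\cap N(\tau))\cup(C_{bv}\cap N(\tau'))$, where $\tau,\tau'\in A_{vb}$.
- $\mathcal K$ consists of the sets $(Q_v\cap T)\cup(S\cap T')$, where $T,T'\in\mathcal R$ and $S$ is empty or a side clique of the computed partition of $G[N[v]]$.

These families have sizes $O(n^3)$, $O(n^4)$, and $O(n^8)$, respectively.

Fix a 2-subcoloring. Two clusters are *partners* if they touch and their union belongs to $\mathcal P$.

**Lemma 11.** *Every cluster without a partner belongs to $\mathcal K$.*

*Proof.* Let $K$ have no partner, and fix $v\in K$. We first show that $K\cap A_{vb}\in\mathcal R$ for every $b\in N(v)\setminus K$.

Let $K'$ be the cluster of $b$. The vertices $v$ and $b$ have different colors, so $A_{vb}\subseteq K\cup K'$. The vertices of $C_{vb}\setminus K$ have the color of $b$ but lie outside $K'$. Hence they are anticomplete to $A_{vb}\setminus K\subseteq K'$. Lemma 10 therefore applies to $K,A_{vb},C_{vb}$, with a tail $\tau$. By symmetry it also applies to $K',A_{vb},C_{bv}$, with a tail $\tau'$.

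If the first alternative holds in both applications, then
$$K\cup K'=A_{vb}\cup(C_{vb}\cap N(\tau))\cup(C_{bv}\cap N(\tau'))\in\mathcal P,$$
and $K'$ is a partner of $K$. So the second alternative holds at least once. This means that $K\cap A_{vb}$ equals $T(v,b,\tau)$ or $A_{vb}\setminus T(b,v,\tau')$, and both sets belong to $\mathcal R$.

Consequently, for every clique $S\subseteq N[v]$ there is $T\in\mathcal R$ with $K\cap S=S\cap T$. If $S\subseteq K$, take $T=V$. Otherwise choose $b\in S\setminus K$. Then $S\subseteq A_{vb}$, and we take $T=K\cap A_{vb}$.

Finally, $K\setminus Q_v$ is a clique, so it is empty or lies in one side clique $S$. Applying the previous paragraph to $Q_v$ and to $S$ shows that $K\in\mathcal K$. ∎

*Proof of Lemma 9.* Let $\mathcal F$ consist of

- all members of $\mathcal K$ and $\mathcal P$;
- the sets $F\cap F'$ and $F\setminus F'$ for $F,F'\in\mathcal P$; and
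- the sets $J$ and $F\setminus J$, where $F\in\mathcal P$, $w\in V$, and $J$ is a component of $G[F\setminus N[w]]$.

Consider the graph whose nodes are the clusters and whose edges join partners. An isolated node belongs to $\mathcal F$ by Lemma 11.

In a component with at least three nodes, every cluster $K$ also belongs to $\mathcal F$. Indeed, if $K$ has two partners $K',K''$, then $K=(K\cup K')\cap(K\cup K'')$. Otherwise its only partner $K'$ has another partner $K''$, and $K=(K\cup K')\setminus(K'\cup K'')$. We take all these clusters as cells.

It remains to treat a component with two nodes $K,K'$. Put $F=K\cup K'\in\mathcal P$. If $G[F\setminus N[w]]$ is connected or empty for all $w$, take $F$ as a cell.

Otherwise it is disconnected for some $w$, and its components are $K\setminus N[w]$ and $K'\setminus N[w]$. We have $w\notin F$, since otherwise one of these sets would be empty. Thus $w$ has no neighbor in the cluster of its own color, say $K'$. Then $K'$ is a component of $G[F\setminus N[w]]$ and $K=F\setminus K'$. Both belong to $\mathcal F$, and we take them as separate cells.

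Cells consisting of one cluster are cliques, so they satisfy the connectivity requirement. ∎

### 4.3 Proof of Lemma 7

Fix a dominating pair $(s,t)$ and a shortest $s$–$t$ path $P=(p_0,\dots,p_d)$. The *level* of a vertex is its distance from $s$. Let $V_i$ be the set of vertices of level $i$, and let $h$ be the largest level. Every vertex of level $i$ lies in $N[p_j]$ for some $j$ with $|j-i|\le1$.

Fix a 2-subcoloring $x$. Take its cell partition from Lemma 9, and split every cell disjoint from $P$ into its clusters. The resulting cell partition $\mathcal L$ has two properties:

- **(C1)** $G[F\setminus N[w]]$ is connected or empty for all $F\in\mathcal L$ and $w\in V$.
- **(C2)** Every cell meeting $P$ belongs to $\mathcal F$, and every other cell is a cluster.

From now on, a cell means a member of $\mathcal L$. Let $\mathcal L_i$ be the set of cells whose smallest level is $i$. Let $D_i$ be the union of all cells in $\mathcal L_0,\dots,\mathcal L_i$, with $D_{-1}=\emptyset$. Since cells have diameter at most 3,
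$$V_0\cup\dots\cup V_i\ \subseteq\ D_i\ \subseteq\ V_0\cup\dots\cup V_{i+3}. \tag{1}$$

For $-1\le a<b\le h$, define
$$\sigma_{a,b}=(D_a,\ \mathcal L_{a+1}\cup\dots\cup\mathcal L_b),\qquad H_{a,b}=H(\sigma_{a,b}).$$
The edges of $H_{a,b}$ are exactly the edges of $H(\mathcal L)$ with no end in $D_a$ and at least one end in $D_b$.

#### 4.3.1 A single level

**Lemma 12.** *For each $i$, one can compute in polynomial time, without knowing $x$, a list $\mathcal W_i$ that contains the pair $(D_{i-1},\mathcal L_i)$.*

*Proof.* It suffices to determine the cells meeting $V_i$. Those with no vertex of smaller level form $\mathcal L_i$. Since cells are connected, $D_{i-1}$ is the union of the remaining ones with $V_0\cup\dots\cup V_{i-1}$.

For each of the at most seven vertices $p_j$ with $|j-i|\le3$, guess its cell and its color. By (C2), there are at most $(2|\mathcal F|)^7$ guesses. Consider the correct one. The guessed cells include every cell that meets both $V_i$ and $P$.

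Let $U$ be the set of vertices of $V_{i-1}\cup V_i\cup V_{i+1}$ outside the guessed cells. Each $v\in U$ is adjacent to some $p_j$ with $|j-i|\le2$ and lies in a different cluster from it. Hence $x(v)=1-x(p_j)$, and we know $x$ on $U$.

By (C2), every other cell meeting $V_i$ is a cluster, so it is contained in $U$. These cells are exactly the monochromatic components of $G[U]$ that meet $V_i$. ∎

#### 4.3.2 Segments that are not thin

A *cell walk* is a sequence of vertices in which consecutive vertices are adjacent or lie in the same cell. Every path of $H(\mathcal L)$ is a cell walk.

**Lemma 13.** *Every cell walk from $s$ to $t$ meets $N[w]$ for every $w\in V$.*

*Proof.* Suppose that a cell walk avoids $N[w]$. By (C1), each step inside a cell $F$ can be replaced by a path in $G[F\setminus N[w]]$. This yields an $s$–$t$ walk in $G-N[w]$, which contradicts the choice of $(s,t)$. ∎

For the next two lemmas, suppose that $\sigma_{a,c}$ is not thin. In each of five crossing components of $H_{a,c}$, choose a path from $N(D_a)$ to $N(D_c)$. We call these five paths *wires*.

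Every wire extends to a cell walk from $s$ to $t$. By (1), its first vertex has level at most $a+4$, so it can be reached from $s$ within levels at most $a+4$. Its last vertex has level at least $c+1$ and lies in $N[p_j]$ for some $j\ge c$. We can therefore continue along $P$ to $t$ within levels at least $c$.

Let $a+5\le i\le c-9$, and let $F$ be a cell meeting $N(D_i)$. Then $F$ is disjoint from $D_i$ and contains a vertex of level at most $i+4$. Hence $F$ lies in levels $i+1,\dots,i+7$, and $N[F]$ lies in levels $i,\dots,i+8$. In particular $F\subseteq D_c$ and $N[F]\cap D_a=\emptyset$. We obtain two facts:

- **(W1)** The two extensions of each wire avoid $N[F]$.
- **(W2)** Every edge of $H(\mathcal L)$ with an end in $F$ belongs to $H_{a,c}$.

**Lemma 14.** *For $a+5\le i\le c-9$, at most one cell meets $N(D_i)$.*

*Proof.* We first show that every cell $F$ meeting $N(D_i)$ meets at least four wires. Fix $w\in F$, and let $Q$ be a wire disjoint from $F$. By Lemma 13 and (W1), $Q$ contains a neighbor of $w$. This neighbor lies outside $F$, so it is adjacent to $w$ in $H_{a,c}$ by (W2). Thus $Q$ lies in the component of $w$ in $H_{a,c}$, and at most one wire does so.

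Now suppose that two distinct cells $F$ and $F'$ meet $N(D_i)$. Take a wire $Q$ meeting $F\cup F'$, and let $q$ be its last vertex in $F\cup F'$. By symmetry, assume that $q\in F$. Choose an edge $uv$ of $G$ with $u\in D_i$ and $v\in F$. Choose also a vertex $u_0$ of level at most $i$ in the cell of $u$.

Form a cell walk from $s$ to $t$ as follows. Take a shortest path from $s$ to $u_0$, visit $u$, $v$, and $q$, and then follow the rest of $Q$ and its extension to $t$. This walk avoids $F'$. Its vertices before $u_0$ have level less than $i$, so they lie outside $N[F']$. By (W1), the extension also avoids $N[F']$.

By Lemma 13, every vertex of $F'$ therefore has a neighbor outside $F'$ that belongs to $\{u_0,u,v\}$ or to $Q$. By (W2), the corresponding edges belong to $H_{a,c}$, and so does $uv$. Hence $F'$ is contained in at most three components of $H_{a,c}$: those of $u_0$, of $uv$, and of $Q$. But $F'$ meets four wires, which lie in distinct components. This is a contradiction. ∎

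The following rule takes as input a segment $\sigma$, an index $i$, and three vertices $z_1,z_2,z_3$.

**Majority rule.** For $j=1,2,3$, choose any vertex $y_j\in N(\operatorname{top}(\sigma))$ in the component of $H(\sigma)$ containing $z_j$. Fail if one of these vertices does not exist. Let $M$ be the set of vertices that lie in at least two of $N[y_1],N[y_2],N[y_3]$. Output $\{M\}$ if $M$ meets $V_{i+1}$, and output $\emptyset$ otherwise.

**Lemma 15.** *Let $z_1,z_2,z_3$ be the first vertices of three different wires. For $a+5\le i\le c-9$, the majority rule applied to $\sigma_{a,i}$, $i$, and $z_1,z_2,z_3$ outputs $\mathcal L_{i+1}$.*

*Proof.* Each $z_j$ has level at most $a+4$, so it belongs to $D_i$. Follow its wire to the first vertex outside $D_i$. All edges traversed belong to $H_{a,i}$. The last one joins different cells, so it is an edge of $G$ and ends in $N(D_i)$. Hence the rule does not fail.

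By Lemma 14, $N(D_i)$ lies in one cell $F$, and thus $y_1,y_2,y_3\in F$. These three vertices lie in distinct components of $H_{a,c}$, because $H_{a,i}\subseteq H_{a,c}$. By (W2), no vertex is adjacent in $H(\mathcal L)$ to two of them.

If $w\in F$ and $w\notin N[y_j]$, then $wy_j$ is an edge of $H(\mathcal L)$. So $w$ lies in at least two of the three closed neighborhoods. If $w\notin F$ and $w\in N[y_j]$, then again $wy_j$ is an edge of $H(\mathcal L)$. So $w$ lies in at most one of them. Therefore $M=F$.

Every cell of $\mathcal L_{i+1}$ contains a vertex of level $i+1$. This vertex has a neighbor in $V_i\subseteq D_i$, so it belongs to $N(D_i)\subseteq F$. As $F$ has no vertex of level at most $i$, we conclude that $\mathcal L_{i+1}=\{F\}$ if $F$ meets $V_{i+1}$, and $\mathcal L_{i+1}=\emptyset$ otherwise. ∎

#### 4.3.3 Construction of the family

We now construct $\mathcal S$. Try every choice of

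- indices $-1\le a<b\le h$;
- vertices $z_1,z_2,z_3$; and
- one member of $\mathcal W_k$ for each $k\in\{a+1,\dots,b\}$ with $k\le a+5$ or $k\ge b-8$.

Take the bottom from the chosen member of $\mathcal W_{a+1}$. Then, for $k=a+1,\dots,b$ in order, add a family of sets. If a member of $\mathcal W_k$ was chosen, add its family. Otherwise add the output of the majority rule for the segment built so far, the index $k-1$, and $z_1,z_2,z_3$. Discard the choice if the rule fails or if the result at some stage is not a segment.

At most 14 lists $\mathcal W_k$ are used for each pair $(a,b)$. Hence $\mathcal S$ is computed in polynomial time, and it does not depend on $x$.

It remains to find the required sequence for $x$. Given $a<h$, let $b>a$ be the smallest index for which $\sigma_{a,b}$ is thin. It exists because $N(D_h)=N(V)=\emptyset$.

We claim that $\sigma_{a,b}\in\mathcal S$. Choose the correct members of the lists $\mathcal W_k$, which exist by Lemma 12. Any remaining index has the form $k=i+1$ with $a+5\le i\le(b-1)-9$. If there is such an index, then $b-1>a$, and $\sigma_{a,b-1}$ is not thin by the minimality of $b$. Lemma 15 with $c=b-1$ provides three vertices for which the rule outputs $\mathcal L_k$ at every remaining index. This proves the claim.

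Start with $a=-1$ and repeatedly replace $a$ by $b$ until $h$ is reached. This produces a complete sequence of thin segments from $\mathcal S$ that forms $\mathcal L$. The proof of Lemma 7, and hence of Theorem 5, is complete. ∎

### 4.4 Precolored variant and the dichotomy

**Theorem 16.** *Given a graph with a dominating pair and a coloring of some of its vertices, one can decide in polynomial time whether this coloring extends to a 2-subcoloring.*

*Proof.* In the definitions of a piece and of "follows", require the proper colorings to extend the given precoloring as well. These conditions can still be tested in polynomial time. In the proof of Lemma 8, $y''$ agrees at each vertex with $y$ or $y'$, so it also extends the precoloring. Since Lemma 7 holds for every 2-subcoloring, the proof of Theorem 5 applies unchanged. ∎

We can now state the full classification.

**Theorem 17.** *Let $k$ be a fixed positive integer. On co-comparability graphs, and on AT-free graphs, $k$-Subcoloring is solvable in polynomial time if $k\le2$ and is NP-complete if $k\ge3$.*

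*Proof.* For $k=1$, test for an induced three-vertex path. The case $k=2$ is Corollary 6. For every $k\ge3$, Marin and Watrigant [12, Theorem 1] proved NP-completeness on co-comparability graphs, and these graphs are AT-free. ∎

## 5 Concluding remarks

The degree of our polynomial is very large, and we have not tried to reduce it. A practical algorithm for co-comparability graphs might use a vertex ordering in place of the guesses in Lemma 12.

Lemma 9 holds for every graph, so it may be useful for 2-Subcoloring on other classes. The full strength of a dominating pair is needed only in Lemma 13, and Theorem 4 shows that some assumption of this kind is necessary. A natural next question is whether 2-Subcoloring is solvable in polynomial time for graphs of bounded asteroidal number.
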